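\documentclass{article}
\usepackage[top=1in,left=1in,right=1in,bottom=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\Var}{Var}
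\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bfseries Semimartingale Coordinates for Feller Processes on the Line and Diffusions in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every Feller process on the line, and every Feller diffusion in the plane, becomes a semimartingale once its state space is suitably embedded into $\bbr^3$, respectively $\bbr^{15}$. Nothing is assumed about the domain of the generator, and no symmetry, irreducibility or non-degeneracy is needed. Killing, fractal state spaces and non-local boundary conditions are allowed. It follows that each of these processes is, up to coordinates and a random time change, a finite-dimensional It\^o process. In particular it solves a stochastic differential equation and has a symbol. An example shows that in the presence of jumps a single coordinate is not enough on the line.
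\end{abstract}

\section{Introduction}

The purpose of this paper is to show that in low dimensions the semimartingale property of a Feller process is only a matter of choosing coordinates. Schnurr \cite{schnurr} proved that a Feller process on an open subset of $\bbr^d$ is an It\^o process up to its predictable killing time, provided that it is \emph{rich}, that is, the test functions belong to the domain of its generator. Richness refers to the differentiable structure of $\bbr^d$, whereas the Feller property is purely topological. The cube root of a Brownian motion, for instance, is a Feller process but not a semimartingale. Without richness the natural question is the following.

\begin{quote}
\emph{Given a Feller process $X$, is there a continuous injection $\Phi$ of its state space into some $\bbr^n$ such that $\Phi(X)$ is a semimartingale?}
\end{quote}

For a regular diffusion on an open interval Feller's scale function is such a map, up to the lifetime. It is the first step in the reduction of the process to Brownian motion \cite{itomckean}. The wish to carry this reduction over to several dimensions and to processes with jumps lies behind the work of Skorokhod \cite{skorokhod} and of \c{C}inlar and Jacod \cite{cinlarjacod}; see \cite{survey} for the history. The second step is available in full generality: by \cite{cjps} and \cite{cinlarjacod}, a Hunt process in $\bbr^n$ which is a semimartingale is a time-changed solution of a stochastic differential equation. We supply the first step for two complete classes of processes:
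\begin{itemize}
\item all Feller processes on locally compact subsets of $\bbr$, whatever their jumps, with $n=3$;
\item all Feller diffusions on locally compact subsets of $\bbr^2$, with $n=15$. Here arbitrary jumps may in addition start from a set such as the boundary curve of a domain.
\end{itemize}
The map $\Phi$ is the same for all starting points. It is defined at the cemetery as well, and $\Phi(X)$ is a semimartingale on the whole time axis, the killing time included.

Let us compare this with earlier work. \emph{Countably many} coordinates are always available, since the domain of the generator separates points. Finitely many were known under structural assumptions. Injective harmonic coordinates exist for uniformly elliptic operators in divergence form in the plane \cite{alessandrininesi} and for Brownian motion on the Sierpi\'nski gasket \cite{kigami}; see also \cite{tsougkas}. For deterministic flows on compact surfaces there is the smoothing theorem of Gutierrez \cite{gutierrez}. If the functions in the domain of the generator are H\"older continuous with a common exponent, a dimension count as in \cite{embedology} yields an embedding, with $n$ depending on that exponent. For a general Feller process no such count is possible, because the functions at our disposal may behave like Peano curves. Nor can one argue by uniform approximation, as in the Menger-N\"obeling theorem \cite{hurewiczwallman}, because uniform limits of semimartingales need not be semimartingales.

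Our proof has two parts. First we reduce the problem to finding a map which produces a semimartingale and is merely \emph{light}, that is, it has totally disconnected level sets. Then we show that a generic map is light. In the plane this rests on a dichotomy for the connected pieces of level sets which cross a given rectangle. Those which are met by sample paths account for a small set of values only. From the others we build a first integral of the process. Every continuous function of a first integral is an admissible perturbation, however rough it is, and this replaces the missing modulus of continuity.

We do not settle the question for $d\geq 3$, or for unrestricted jumps in the plane. Neither do we claim that the numbers $3$ and $15$ are optimal. We do show that $n=1$ is impossible on the line.

Section 2 introduces the function space in which we work. Section 3 contains the reduction to light maps and the result on the line, and Section 4 treats the plane. In Section 5 we obtain the It\^o representation and the symbol and discuss examples. The topological tools are gathered in Appendix A. Theorems \ref{thm:line} and \ref{thm:plane} are our main results.

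We write $\norm{\cdot}$ for the supremum norm, $H\bullet Y$ for the stochastic integral and $\Var(B)$ for the variation process. In all matters concerning semimartingales we follow \cite{jacodshir}. A \emph{continuum} is a non-empty compact connected set. It is \emph{non-degenerate} if it has more than one point. A subset of a Banach space is \emph{residual} if it contains a countable intersection of dense open sets; by Baire's theorem it is then dense.

\section{Feller Processes and Quasimartingale Functions}

Let $U\subseteq\bbr^d$ be locally compact, for instance open or closed. Let $E:=U\cup\{\Delta\}$ be its one-point compactification, with $\Delta$ isolated if $U$ is compact, and fix a metric on $E$. A Feller semigroup is a strongly continuous semigroup of positive contractions on $C_0(U)$. We extend it in the usual way to a strongly continuous Markov semigroup $(T_t)_{t\geq0}$ on $C(E)$, with generator $(A,D(A))$. The associated Feller process $(X_t,\cf_t,\bbp^x)$ has c\`adl\`ag paths in $E$, and its filtration satisfies the usual hypotheses. It lives in $U$ on $[0,\zeta[$ and equals $\Delta$ from the killing time $\zeta$ on (cf.\ \cite{revuzyor}, Section III.2). We call $X$ a \emph{Feller diffusion} if its paths are continuous on $[0,\zeta[$. The killing time need not be predictable. `Almost surely' refers to every $\bbp^x$.

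\begin{Def}
A continuous injection $\Phi:E\to\bbr^n$ is a system of \emph{semimartingale coordinates} for $X$ if $(\Phi(X_t))_{t\geq0}$ is a semimartingale under every $\bbp^x$ $(x\in E)$.
\end{Def}

Since $E$ is compact, such a map is a homeomorphism onto its image.

The mean variation on $[0,1]$ of an adapted integrable process $Y$ is
\[
\MV^x(Y):=\sup\ \bbe^x\sum_{i=1}^k\abs{\bbe^x\big(Y_{t_i}-Y_{t_{i-1}}\,\big|\,\cf_{t_{i-1}}\big)},
\]
the supremum being taken over all partitions $0=t_0<\dots<t_k=1$. We use the following form of Rao's theorem (\cite{rao}; \cite{dm}, Chapters VI and VII). A bounded adapted c\`adl\`ag process with $\MV^x(Y)<\infty$ can be written on $[0,1]$ as $Y=Y_0+M+B$, where $M$ is a martingale and $B$ is predictable with $\bbe^x\Var(B)_1=\MV^x(Y)$.

For $u\in C(E)$ put $[u]:=\sup_x\MV^x(u(X))$. By the Markov property
\begin{align}\label{seminorm}
[u]=\sup_{0=t_0<\dots<t_k=1}\ \norm{\sum_{i=1}^kT_{t_{i-1}}\abs{T_{t_i-t_{i-1}}u-u}}.
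\end{align}
We set
\[
\cq:=\{u\in C(E):[u]<\infty\},\qquad \norm{u}_\cq:=\norm{u}+[u].
\]
Functions for which $u(X)$ is a quasimartingale have been studied systematically in \cite{bezneacimpean}. We only need a few elementary properties.

\begin{Lem}\label{lem:Q}
\begin{itemize}
\item[(a)] $\cq$ is a Banach space, and it is dense in $(C(E),\norm{\cdot})$.
\item[(b)] If $u\in\cq$, then $u(X)$ is a semimartingale under every $\bbp^x$, and for every partition of $[0,1]$
\begin{align}\label{qv}
\bbe^x\sum_{i=1}^k\big(u(X_{t_i})-u(X_{t_{i-1}})\big)^2\leq\norm{u}^2+2\norm{u}\,[u].
\end{align}
\item[(c)] If $F\in\cq^m$ and $\varphi\in C^2(\bbr^m)$, then $\varphi\circ F\in\cq$. In particular $\cq$ is an algebra.
\item[(d)] If $K\subseteq V\subseteq E$ with $K$ compact and $V$ open, there is a $g\in\cq$ with $0\leq g\leq1$, $\supp g\subseteq V$ and $g=1$ on a neighborhood of $K$.
\item[(e)] A function which agrees near each point of $E$ with some element of $\cq$ belongs to $\cq$.
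\end{itemize}
\end{Lem}

\textbf{Proof:} (a) By \eqref{seminorm}, $[\,\cdot\,]$ is a supremum of continuous seminorms on $C(E)$. Hence it is lower semicontinuous, and $\cq$ is complete. For $u\in D(A)$ we have $\norm{T_su-u}\leq s\norm{Au}$, so that $[u]\leq\norm{Au}$. Thus $\cq$ contains the dense subspace $D(A)$.

(b) For $j\in\bbn$, applying $T_j$ to the sum in \eqref{seminorm} shows that the mean variation of $u(X)$ on $[j,j+1]$ is at most $[u]$. By Rao's theorem $u(X)$ is a semimartingale. For \eqref{qv} write $(b-a)^2=(b^2-a^2)-2a(b-a)$. The first terms telescope, and in the second ones we condition on $\cf_{t_{i-1}}$.

(c) On the bounded range of $F$ we have $\abs{\varphi(b)-\varphi(a)-\nabla\varphi(a)\cdot(b-a)}\leq c\abs{b-a}^2$. The linear term contributes at most a constant times $\sum_j[F^{(j)}]$ to the mean variation. The remainder is controlled by \eqref{qv}.

(d) By (a) there is a $u\in\cq$ with $u>0.9$ on $K$ and $u<0.1$ outside $V$. Compose $u$ with a smooth increasing function which is $0$ on $]-\infty,0.2]$ and $1$ on $[0.8,\infty[$.

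(e) By (d) and compactness there are $g_1,\dots,g_r\in\cq$ such that the sets $\{g_j=1\}$ cover $E$ and the given function $u$ agrees on $\supp g_j$ with some $u_j\in\cq$. Then $u=\sum_ju_jg_j\prod_{i<j}(1-g_i)\in\cq$. \hfill$\square$

\section{Light Maps and Feller Processes on the Line}

A continuous map on $E$ is called \emph{light} if it is not constant on any non-degenerate continuum. A light map can be very far from injective. Nevertheless it can always be completed to a system of coordinates.

\begin{Prop}\label{prop:light}
Let $X$ be a Feller process and let $F\in\cq^m$ be light. Then the maps $G\in\cq^{m+1}$ for which $(F,G):E\to\bbr^{2m+1}$ is injective are uniformly dense in $C(E)^{m+1}$.
\end{Prop}

\textbf{Proof:} Let $\cl$ be the set of functions on $E$ which, near each point, have the form $\varphi\circ F$ with some $\varphi\in C^\infty(\bbr^m)$. The function $\varphi$ may depend on the point. This is an algebra which contains the constants and is stable under composition with smooth functions. By Lemma \ref{lem:Q}(c) and (e) we have $\cl\subseteq\cq$.

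We claim that $\cl$ separates any two points $x\neq y$. This is clear if $F(x)\neq F(y)$, so let $F(x)=F(y)=c$. Since $F$ is light, fact (T3) of the appendix splits $F^{-1}(c)$ into two disjoint compact sets containing $x$ and $y$ respectively. A small open neighborhood $V$ of the first set satisfies $y\notin V$ and $c\notin F(\partial V)$. Choose a smooth $\varphi$ with $\varphi(c)=1$ which vanishes near the compact set $F(\partial V)$. Then $1_V\cdot(\varphi\circ F)$ belongs to $\cl$ and separates $x$ from $y$.

By the Stone-Weierstrass theorem $\cl$ is dense in $C(E)$. Therefore the proof of Lemma \ref{lem:Q}(d) also works within $\cl$.

Let $\overline{\cl}$ be the closure of $\cl$ in the Banach space $\cq$. For disjoint compact sets $K_0,K_1\subseteq E$ consider the open set
\[
\co(K_0,K_1):=\big\{G\in\overline{\cl}^{\,m+1}:(F,G)(K_0)\cap(F,G)(K_1)=\emptyset\big\}.
\]
To see that it is dense, let $G\in\cl^{m+1}$. By compactness there are smooth maps $\varphi_1,\dots,\varphi_r:\bbr^m\to\bbr^{m+1}$ such that $G(x)\in\{\varphi_1(F(x)),\dots,\varphi_r(F(x))\}$ for every $x\in E$. Take $g\in\cl$ with $g=0$ on $K_0$ and $g=1$ on $K_1$, and let $v\in\bbr^{m+1}$. If $G+vg\notin\co(K_0,K_1)$, there are $x\in K_0$ and $y\in K_1$ with $F(x)=F(y)$ and $v=G(x)-G(y)$. Hence
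\[
v\in\bigcup_{i,j\leq r}(\varphi_i-\varphi_j)(\bbr^m).
\]
This is a Lebesgue null set in $\bbr^{m+1}$, so it is avoided by arbitrarily small vectors $v$.

Choose countably many pairs $(K_0,K_1)$ such that any two distinct points of $E$ are separated by one of them. The intersection of the corresponding sets $\co(K_0,K_1)$ is dense in $\overline{\cl}^{\,m+1}$, and hence uniformly dense in $C(E)^{m+1}$. \hfill$\square$

\emph{Remark:} The use of Baire's theorem for embeddings goes back to Hurewicz (cf.\ \cite{hurewiczwallman}). For merely continuous $G$ the proposition is a special case of Pasynkov's parametric embedding theorem \cite{pasynkov}. The point here is that the algebra $\cl$ allows us to work in the much stronger norm of $\cq$.

A set is called \emph{Suslinian} if it contains no uncountable family of pairwise disjoint non-degenerate continua. Every subset of $\bbr$ has this property, and so does every finite union of arcs and Jordan curves that forms a finite graph.

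\begin{Lem}\label{lem:suslin}
Let $X$ be a Feller process and let $D\subseteq U$ be relatively closed and Suslinian. Then the functions $f\in\cq$ which are not constant on any non-degenerate continuum in $D\cup\{\Delta\}$ form a residual subset of $\cq$.
\end{Lem}

\textbf{Proof:} The set $M:=D\cup\{\Delta\}$ is compact. By (T2) each non-degenerate continuum in $M$ contains one in $D$, so $M$ is Suslinian. For disjoint compact sets $K_0,K_1\subseteq M$ consider the set of all $f\in\cq$ which are not constant on any continuum in $M$ meeting both $K_0$ and $K_1$. By (T1) this set is open. Since countably many pairs suffice, it remains to show that it is dense.

Let $f\in\cq$. Let $\Sigma$ be the set of all $c\in\bbr$ such that $M\cap f^{-1}(c)$ contains a non-degenerate continuum. Distinct level sets are disjoint, so $\Sigma$ is countable. Take $g\in\cq$ with $g=0$ near $K_0$ and $g=1$ near $K_1$. Suppose that $f+vg$ equals a constant $c$ on a continuum in $M$ which meets $K_0$ and $K_1$. Then (T2) gives $c\in\Sigma$ and $c-v\in\Sigma$. This is impossible for $v$ outside the countable set $\Sigma-\Sigma$. \hfill$\square$

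This yields our first main result.

\begin{Thm}\label{thm:line}
Let $X$ be an arbitrary Feller process on a locally compact set $U\subseteq\bbr$ or, more generally, on a locally compact Suslinian set $U\subseteq\bbr^d$. Then $X$ has semimartingale coordinates $\Phi:E\to\bbr^3$. They can be chosen uniformly close to any given continuous map from $E$ to $\bbr^3$.
\end{Thm}

\textbf{Proof:} By Lemma \ref{lem:suslin} with $D=U$, the light functions are dense in $\cq$, and hence in $C(E)$. Apply Proposition \ref{prop:light} with $m=1$ and then Lemma \ref{lem:Q}(b). \hfill$\square$

\section{Diffusions in the Plane}

In the plane a map may be constant on uncountably many disjoint continua, and the corresponding values may fill an open set. The proof of Lemma \ref{lem:suslin} then breaks down, and we have to use the continuity of the paths.

\begin{Thm}\label{thm:plane}
Let $X$ be an arbitrary Feller diffusion on a locally compact set $U\subseteq\bbr^2$. More generally, let $X$ be a Feller process on $U$ for which there is a relatively closed Suslinian set $D\subseteq U$ such that almost surely
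\begin{align}\label{jumps}
X_{t-}\in D\quad\text{at every discontinuity } t<\zeta.
\end{align}
Then $X$ has semimartingale coordinates $\Phi:E\to\bbr^{15}$. They can be chosen uniformly close to any given continuous map from $E$ to $\bbr^{15}$.
\end{Thm}

We assume \eqref{jumps} throughout this section. Diffusions correspond to $D=\emptyset$. The first lemma says that for local first integrals the norm of $\cq$ is controlled by the supremum norm.

\begin{Def}
Let $W\subseteq U\setminus D$ be relatively open. A bounded continuous function $\vartheta:W\to\bbr$ is a \emph{first integral in $W$} if, almost surely, $\vartheta(X)$ is constant on every compact time interval on which $X$ is continuous and stays in $W$.
\end{Def}

\begin{Lem}\label{lem:integral}
Let $g\in\cq$ with $\supp g\subseteq W$. There is a constant $c_g$ such that, for every first integral $\vartheta$ in $W$, the function $g\vartheta$, extended by zero, belongs to $\cq$ and
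\[
\norm{g\vartheta}_\cq\leq c_g\norm{\vartheta}.
\]
\end{Lem}

\textbf{Proof:} Choose $\chi\in\cq$ with $0\leq\chi\leq1$, $\supp\chi\subseteq W$ and $\chi=1$ on an open set $W'\supseteq\supp g$. Put $\eta:=\chi\vartheta\in C(E)$, so that $g\vartheta=g\eta$. Let $\delta>0$ be smaller than the distance between $\supp g$ and $E\setminus W'$. For a partition of $[0,t]$ we have
\begin{align}\label{parts}
(g\eta)(X_t)-(g\eta)(X_0)=\sum_i\eta(X_{t_{i-1}})\big(g(X_{t_i})-g(X_{t_{i-1}})\big)+\sum_ig(X_{t_i})\big(\eta(X_{t_i})-\eta(X_{t_{i-1}})\big).
\end{align}
As the mesh tends to zero, the first sum converges in probability to $(\eta(X_-)\bullet g(X))_t$ (\cite{jacodshir}, Proposition I.4.44).

For the second sum fix a path. It has finitely many jumps of size at least $\delta/2$ in $[0,t]$. If the mesh is small and $]t_{i-1},t_i]$ contains none of them, the oscillation of the path on $[t_{i-1},t_i]$ is less than $\delta$. If in addition $g(X_{t_i})\neq0$, then the path and its left limits stay in $W'$ during this interval. By \eqref{jumps} the path is continuous there, so the $i$-th term vanishes.

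The term containing one of the large jumps, at time $s$ say, converges to $g(X_s)(\eta(X_s)-\eta(X_{s-}))$. If $g(X_s)\neq0$, then $s<\zeta$, whence $X_{s-}\in D$ and $\eta(X_{s-})=0$. Conversely, every jump from $D$ into $\supp g$ is one of the large jumps. Therefore \eqref{parts} gives
\begin{align}\label{product}
(g\vartheta)(X_t)=(g\vartheta)(X_0)+\big(\eta(X_-)\bullet g(X)\big)_t+\sum_{0<s\leq t}1_D(X_{s-})\,(g\vartheta)(X_s).
\end{align}

Write $g(X)=g(X_0)+M+B$ on $[0,1]$ as in Rao's theorem. Then $\sup_{t\leq1}\abs{M_t}$ is integrable. By Davis' inequality $\eta(X_-)\bullet M$ is a martingale. Hence the mean variation of the integral in \eqref{product} is at most $\norm{\vartheta}\bbe^x\Var(B)_1\leq\norm{\vartheta}[g]$.

Each non-zero term of the sum in \eqref{product} comes with a jump of $\chi(X)$ from $0$ to $1$. By \eqref{qv} and Fatou's lemma, the expected number of such jumps in $[0,1]$ is at most $1+2[\chi]$. Altogether
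\[
[g\vartheta]\leq\norm{\vartheta}\big([g]+\norm{g}(1+2[\chi])\big),
\]
which proves the lemma. \hfill$\square$

A closed rectangle $R=[a,b]\times[a',b']$ is called \emph{admissible} if $U\cap R$ is compact and disjoint from $D$. A \emph{crossing} of $R$ is a continuum in $U\cap R$ which meets both vertical sides of $R$. By (T1) the crossings form a compact set in the Hausdorff metric. For $f\in\cq^5$ and $h\in\cq^2$ let
\[
\Sigma_R(f,h):=\{c\in\bbr^5:\text{there is a crossing of }R\text{ on which }f=c\text{ and }h\text{ is constant}\}.
\]
The compactness of the set of crossings has two consequences. The set $\Sigma_R(f,h)$ is compact, and for open $O\subseteq\bbr^5$ the set $\{h\in\cq^2:\Sigma_R(f,h)\subseteq O\}$ is open.

Fix $p:=9/4$. We call a subset of $\bbr^5$ \emph{slim} if it is a countable union of ranges of continuous curves $[0,1]\to\bbr^5$ of finite $p$-variation. Constant curves are allowed. Slim sets are $\sigma$-compact. The range of one such curve can be covered by $O(r^{-p})$ balls of radius $r$, and $2p<5$. Therefore
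\begin{align}\label{slim}
H_1-H_2\text{ is a Lebesgue null set whenever }H_1\text{ and }H_2\text{ are slim}.
\end{align}
The next lemma is the core of the proof.

\begin{Lem}\label{lem:key}
Let $R=[a,b]\times[a',b']$ be admissible and let $f\in\cq^5$. There is a slim set $H\subseteq\bbr^5$ with the following property. For every open set $O\supseteq H$, every $h\in\cq^2$ and every $\varepsilon>0$ there is a $w\in\cq^2$ with $\norm{w}_\cq<\varepsilon$ which vanishes outside the strip $S:=[a,b]\times\bbr$ and satisfies
\[
\Sigma_R(f,h+w)\subseteq O.
\]
\end{Lem}

\textbf{Proof:} \emph{Step 1: strands.} A \emph{strand} is a connected component of a level set of $f|_{U\cap R}$ which is a crossing. Distinct strands are disjoint, and every crossing on which $f$ is constant lies in a strand. As in the appendix, $K^+$ and $K^-$ denote the parts of $S$ above and below a strand $K$, and $y(K)$ is the least $y$ with $(a,y)\in K$. Let $J$ be the set of all numbers $y(K)$, and write $K_y$ for the strand which belongs to $y\in J$.

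The set $J$ is Borel. Indeed, a Hausdorff limit of strands is a crossing on which $f$ is constant, so it is contained in a strand. Hence the set $Y$ of all $y$ for which $(a,y)$ lies on a strand is compact. For the same reason the function $\lambda:Y\to\bbr$ which assigns to $y$ the number $y(K)$ of the strand through $(a,y)$ is lower semicontinuous. Finally $J=\{y\in Y:\lambda(y)=y\}$.

\emph{Step 2: strands which avoid the paths.} Let $\cp$ be the set of continuous curves $\gamma:[0,1]\to U\cap S$ such that $f\circ\gamma$ has finite $p$-variation. As a subset of $C([0,1],\bbr^2)$ it is separable. Choose a countable dense subset $\cp_0\subseteq\cp$, and let $\Gamma$ be the union of the ranges of its members. Then $f(\Gamma)$ is slim. The set
\[
J_0:=\{y\in J:f(a,y)\notin f(\Gamma)\}
\]
is Borel, and $K_y\cap\Gamma=\emptyset$ for $y\in J_0$.

Every uncountable Borel set contains a Cantor set and so carries a probability measure without atoms. Choose such a measure on $I\cap J_0$ for each open interval $I$ with rational endpoints for which $I\cap J_0$ is uncountable. Let $\mu$ be a sum of these measures with positive weights and total mass at most one. If there is no such interval, let $\mu=0$. Then $\mu$ has no atoms, it is carried by $J_0$, and
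\begin{align}\label{maximal}
J_0\setminus\supp\mu\text{ is countable}.
\end{align}

\emph{Step 3: a first integral.} Fix $z\in S$. By Lemma \ref{lem:order} the set $\{y\in J:z\in K_y^+\}$ is an initial segment of $J$, and $\{y\in J:z\in K_y^-\}$ is a final segment. These two sets are disjoint, and at most one $y\in J$ belongs to neither. We may therefore define $\theta:S\to[0,1]$ by
\[
\theta(z):=\mu\{y\in J:z\in K_y^+\}=\mu(J)-\mu\{y\in J:z\in K_y^-\}.
\]
The sets $K_y^\pm$ are open in $S$. By Fatou's lemma the first expression is lower semicontinuous in $z$ and the second one is upper semicontinuous. Thus $\theta$ is continuous. Again by Lemma \ref{lem:order},
\begin{align}\label{onstrands}
\theta=\mu\big(]-\infty,y[\big)\quad\text{on }K_y\qquad(y\in J).
\end{align}

Let $\gamma\in\cp_0$ and $y\in J_0$. The range of $\gamma$ is connected and misses $K_y$, so it is either contained in $K_y^+$ or disjoint from it. Hence $\theta\circ\gamma$ is constant. By continuity the same holds for every $\gamma\in\cp$.

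The process $f(X)$ is a semimartingale. Since $p>2$, its paths almost surely have finite $p$-variation on compact intervals \cite{lepingle}. Therefore every continuous piece of the path of $X$ inside $U\cap S$ is, after an affine change of time, a member of $\cp$. We conclude that $\psi\circ\theta$ is a first integral in
\[
W:=(U\setminus D)\cap\big(]a,b[\,\times\bbr\big)
\]
for \emph{every} continuous function $\psi:[0,1]\to\bbr$.

\emph{Step 4: the set $H$.} Call $y\in J_0$ \emph{exceptional} if $K_y$ is not thin in the sense of Lemma \ref{lem:thin}, or if $\theta$ has the same value on $K_y$ as on some other strand. By Lemma \ref{lem:thin} the first case occurs only countably often. In the second case \eqref{onstrands} shows that $y$ is an endpoint of an open interval of $\mu$-measure zero. Then $y$ lies in the open set $\bbr\setminus\supp\mu$ or is an endpoint of one of its components. By \eqref{maximal} this also occurs only countably often. Consequently
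\[
H:=f(\Gamma)\cup\{f(a,y):y\text{ is exceptional}\}
\]
is slim. A strand on which the value of $f$ lies outside $H$ is thin, and no other strand shares its value of $\theta$.

\emph{Step 5: the perturbation.} Let $O$, $h$ and $\varepsilon$ be given. Let $L$ be the vertical line through the center of $R$. Choose $g\in\cq$ with $\supp g\subseteq W$ and $g=1$ on the compact set $U\cap R\cap L$. Let $\Lambda$ be the set of all $(t,v)\in[0,1]\times\bbr^2$ with $\abs{v}\leq1$ for which there is a crossing $C$ such that
\begin{itemize}
\item $f$ is constant on $C$, with a value outside $O$,
\item $\theta=t$ on $C$, and
\item $h+vg$ is constant on $C$.
\end{itemize}
These conditions are preserved under limits, so $\Lambda$ is compact.

We claim that $t$ determines $v$. Let $(t,v),(t,v')\in\Lambda$, with crossings $C$ and $C'$. By Step 4 both crossings lie in the same strand, and this strand is thin. By Lemma \ref{lem:thin} they have a common point $z_0$ on the left side of $R$ and a common point $z_1$ on $L$. Since $g(z_0)=0$ and $g(z_1)=1$, we get $v=h(z_0)-h(z_1)=v'$.

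Thus $\Lambda$ is the graph of a continuous function on a compact, possibly empty, subset of $[0,1]$. Extend this function to a continuous curve $\beta:[0,1]\to\bbr^2$. Approximate $\beta$ by a polygonal curve and translate the latter slightly. This gives a curve $\widetilde\beta$ which misses the origin and is as close to $\beta$ as we like. Then $\psi:=\beta-\widetilde\beta$ is uniformly small, in particular $\abs{\psi}\leq1$, and its graph does not meet $\Lambda$. Put
\[
w:=g\cdot(\psi\circ\theta).
\]
By Step 3 and Lemma \ref{lem:integral} we have $w\in\cq^2$, and $\norm{w}_\cq<\varepsilon$ if $\norm{\psi}$ is small enough.

Finally, suppose that $f$ and $h+w$ are constant on a crossing $C$, and that the value of $f$ lies outside $O$. By \eqref{onstrands}, $\theta$ equals a constant $t$ on $C$. Then $h+\psi(t)g$ is constant on $C$, so $(t,\psi(t))\in\Lambda$. This is a contradiction. \hfill$\square$

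\begin{Prop}\label{prop:planelight}
The light maps form a residual subset of $\cq^7$.
\end{Prop}

\textbf{Proof:} For an admissible rectangle $R$ let $\co_R$ be the set of all $F\in\cq^7$ which are not constant on any crossing of $R$. This set is open. We show that it is dense.

Let $F=(f,h)$ with $f\in\cq^5$ and $h\in\cq^2$. Let $R_1$ and $R_2$ be the left and the right third of $R$. Let $H_1$ and $H_2$ be the slim sets which Lemma \ref{lem:key} assigns to $(R_1,f)$ and $(R_2,f)$. By \eqref{slim} there are arbitrarily small $v\in\bbr^5$ with
\[
H_1\cap(H_2+v)=\emptyset.
\]
Fix such a $v$ and write $H_2+v=\bigcup_jM_j$ with compact sets $M_j$. By Lemma \ref{lem:key} each of the open sets $\{h'\in\cq^2:\Sigma_{R_1}(f,h')\subseteq\bbr^5\setminus M_j\}$ is dense. Baire's theorem gives an $h_1\in\cq^2$, arbitrarily close to $h$, such that $\Sigma_{R_1}(f,h_1)$ is disjoint from $H_2+v$. In other words, the open set
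\[
O:=\bbr^5\setminus\big(\Sigma_{R_1}(f,h_1)-v\big)
\]
contains $H_2$. Now apply Lemma \ref{lem:key} to $R_2$. We obtain an $h_2\in\cq^2$, arbitrarily close to $h_1$ and equal to $h_1$ on $U\cap R_1$, such that $\Sigma_{R_2}(f,h_2)\subseteq O$.

Let $g_0\in\cq$ be a fixed function with $g_0=0$ on $U\cap R_1$ and $g_0=1$ on $U\cap R_2$. The map $(f+vg_0,h_2)$ is as close to $F$ as we wish. Suppose that it is constant on a crossing of $R$, with $f+vg_0=c$ there. By (T4) this crossing contains a crossing of $R_1$ and a crossing of $R_2$. The first one shows that $c\in\Sigma_{R_1}(f,h_1)$, that is, $c-v\notin O$. The second one shows that $c-v\in\Sigma_{R_2}(f,h_2)\subseteq O$. This contradiction proves that $\co_R$ is dense.

The same argument applies with the two axes interchanged. Intersect all the resulting dense open sets over the admissible rectangles with rational corners. Intersect further with the set of all $F$ whose first component has the property in Lemma \ref{lem:suslin}. The result is residual. Let $F$ belong to it, and suppose that $F$ is constant on a non-degenerate continuum $C\subseteq E$.

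Then $C$ is not contained in $D\cup\{\Delta\}$, so it has a point in $U\setminus D$. Since $U$ is locally compact and $D$ is relatively closed, this point lies in the interior of an admissible rational rectangle $R_0$. By (T2) there is a non-degenerate continuum in $C\cap R_0$. One of the two coordinates is not constant on it. By (T4) it contains a crossing, in one of the two directions, of a rational rectangle $R\subseteq R_0$. This contradicts the choice of $F$. \hfill$\square$

\medskip
\textbf{Proof of Theorem \ref{thm:plane}:} By Proposition \ref{prop:planelight} and Lemma \ref{lem:Q}(a), the light maps in $\cq^7$ are uniformly dense in $C(E)^7$. Apply Proposition \ref{prop:light} with $m=7$ and then Lemma \ref{lem:Q}(b). \hfill$\square$

\section{Applications and Examples}

An \emph{It\^o process} is a strong Markov process $Z$ on $\bbr^n$ which, for every starting point, is a semimartingale with characteristics
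\[
\int_0^t\ell(Z_s)\,ds,\qquad\int_0^tQ(Z_s)\,ds,\qquad N(Z_s,dy)\,ds,
\]
where $(\ell(z),Q(z),N(z,dy))$ is a measurable family of L\'evy triplets. We use the truncation function $y1_{\{\abs{y}\leq1\}}$. The corresponding symbol is
\[
q(z,\xi)=-i\,\ell(z)\cdot\xi+\frac12\,\xi\cdot Q(z)\xi-\int\Big(e^{iy\cdot\xi}-1-iy\cdot\xi\,1_{\{\abs{y}\leq1\}}\Big)\,N(z,dy),
\]
and $q(z,D)$ denotes the pseudo-differential operator with this symbol.

We need two results of \c{C}inlar and Jacod (\cite{cinlarjacod}, Section 3; see also \cite{cjps}, Sections 6 and 7). First, let $Y$ be a Hunt process on $\bbr^n$ with infinite lifetime which is a semimartingale for every starting point. Then $Y_t=Z_{\alpha_t}$, where $Z$ is an It\^o process and $\alpha$ is a continuous, strictly increasing additive functional of $Y$. Second, on an extension of the probability space, every It\^o process solves a stochastic differential equation with measurable coefficients, driven by a Wiener process and a Poisson random measure.

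\begin{Cor}\label{cor:ito}
Let $X$ be as in Theorem \ref{thm:line} or Theorem \ref{thm:plane}, and let $\Phi:E\to\bbr^n$ be the coordinates obtained there. There are an It\^o process $Z$ in $\bbr^n$ and a continuous, strictly increasing additive functional $\alpha$ such that
\[
X_t=\Phi^{-1}(Z_{\alpha_t})\qquad(t\geq0).
\]
If $q$ is the symbol of $Z$, then for every test function $u$ on $\bbr^n$ the process
\[
u(Z_t)+\int_0^t\big(q(\cdot,D)u\big)(Z_s)\,ds
\]
is a local martingale. Moreover $Z$ solves a stochastic differential equation driven by a Wiener process and a Poisson random measure. If the paths of $X$ are continuous in $E$, this equation is $dZ_t=\ell(Z_t)\,dt+Q(Z_t)^{1/2}\,dW_t$.
\end{Cor}

\textbf{Proof:} The process $Y:=\Phi(X)$ is a conservative Feller process on the compact set $\Phi(E)$. If we declare all other points of $\bbr^n$ to be traps, it becomes a Hunt process on $\bbr^n$ which is a semimartingale for every starting point. The results just quoted apply. The local martingale property is \cite{jacodshir}, Theorem II.2.42. For continuous paths the third characteristic vanishes. \hfill$\square$

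\emph{Remarks:} (a) The functions $u\circ\Phi$ are dense in $C(E)$. They take the place of the test functions on $U$. In this sense the corollary gives the It\^o structure and the pseudo-differential representation of \cite{schnurr} without richness.

(b) The symbol obtained here is only measurable in $z$. We do not claim that it determines the law of $Z$.

\begin{Ex}
Let $U\subseteq\bbr^2$ be the closure of a domain bounded by finitely many disjoint Jordan curves, and let $D$ be the union of these curves. Theorem \ref{thm:plane} applies to every Feller process on $U$ which has no jumps starting in the interior, apart from killing. The curves need not be rectifiable, and the \emph{boundary conditions} are arbitrary. The process may be reflected or delayed at the boundary, move along it, or jump from it with infinite activity.
\end{Ex}

\begin{Ex}
The Sierpi\'nski gasket is Suslinian, since each of its non-degenerate subcontinua contains one of the countably many vertices. So every Feller process on the gasket, with or without jumps, has three semimartingale coordinates. Every Feller diffusion on the Sierpi\'nski carpet, or on any other compact planar set, has fifteen. No self-similarity or symmetry of the process is involved.
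\end{Ex}

\begin{Ex}
Theorem \ref{thm:plane} includes \emph{degenerate} processes. One instance is the space-time process of a time-inhomogeneous diffusion on the line, provided that it is Feller. Another is a deterministic continuous semiflow on a compact planar set. A deterministic semimartingale has finite variation, so $\Phi$ makes all orbits locally rectifiable at once. This also shows that `semimartingale' cannot be replaced by `local martingale' in our theorems.
\end{Ex}

\begin{Ex}
We construct a Feller process $X$ on $\bbr$ \emph{without a scale function}: for every continuous injection $\phi:\bbr\to\bbr$ there is a starting point for which $\phi(X)$ is not a semimartingale. So additional coordinates cannot be avoided in Theorem \ref{thm:line}, even if the point $\Delta$ is disregarded.

Put $r_k:=2^{-8^k}$ for $k\geq1$, so that $r_{k+1}=r_k^8$. Let $w(x):=\min\{1,(2-8\dist(x,\bbz))^+\}$. This function has Lipschitz constant $8$. It equals $1$ within distance $1/8$ of $\bbz$ and vanishes at distance $1/4$ or more. For every $k$ take an independent Poisson clock of rate $r_k^{-6}$ whose rings carry independent uniform marks in $]0,1[$. Suppose that clock $k$ rings while the process is at $x$, and that the mark is smaller than $w(x/r_k)$. Then the process makes a \emph{jump of level $k$}, of size $3(-1)^jr_k$, where $j$ is the integer nearest to $x/r_k$. Let $X^m$ be the process which uses the levels $k\leq m$ only. Its generator is a bounded operator on $C_0(\bbr)$, so it has a Feller semigroup $(T_t^m)$.

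The jumps of any fixed level $k$ alternate in sign. We prove this by downward induction on $k$. By the induction hypothesis, the levels above $k$ contribute at most $3\sum_{i>k}r_i<r_k/16$ over any time interval. The levels below $k$ contribute even multiples of $r_k$. Hence the parity of the integer nearest to $X^m/r_k$ does not change between two jumps of level $k$, while each such jump reverses it.

Start $X^m$ and $X^{m+1}$ at the same point. As long as their jumps of levels $k\leq m$ have been the same, they differ by at most $3r_{m+1}$. A first disagreement therefore occurs at rate at most
\[
\sum_{k\leq m}r_k^{-6}\cdot\frac{24\,r_{m+1}}{r_k}\leq48\,r_m.
\]
By the Borel-Cantelli lemma $X^m$ converges almost surely, locally uniformly in time, to a c\`adl\`ag process $X$. For $u\in C_0(\bbr)$ with Lipschitz constant $c$ we have
\[
\norm{T_t^{m+1}u-T_t^mu}\leq3c\,r_{m+1}+96\,t\,r_m\norm{u}.
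\]
Thus the semigroups converge strongly on $C_0(\bbr)$, locally uniformly in $t$, and $X$ is a Feller process.

Now let $\phi$ be continuous and, without loss of generality, strictly increasing. Call an even integer $j$ \emph{steep at level $k$} if $\phi$ increases by at least $r_k^2$ on $[(j+\frac12)r_k,(j+\frac52)r_k]$. For even $j$ these intervals tile the line, and a fixed bounded interval meets $O(1/r_k)$ of them. Hence, for all large $k$, it meets one with steep $j$. By Baire's theorem there is a point $x$ such that, for infinitely many $k$, we have $\abs{x/r_k-j}<1/16$ with some $j$ which is steep at level $k$.

Start at $x$ and let $k\to\infty$ along these levels. During $[0,r_k]$ the clocks below level $k$ ring at most $2r_{k-1}^2$ times on average, while clock $k$ rings $r_k^{-5}$ times on average. So, with probability tending to one, the former are silent and the latter rings at least $r_k^{-5}/2$ times. On this event $X^m/r_k$ stays within $1/8$ of $\{j,j+3\}$ for all $m\geq k$, and it passes from one of these two points to the other at every ring of clock $k$. The same is then true for $X$. Consequently
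\[
\sum_{s\leq1}\big(\phi(X_s)-\phi(X_{s-})\big)^2\geq\frac12\,r_k^{-5}\cdot r_k^4=\frac{1}{2r_k}.
\]
The sum on the left is therefore infinite $\bbp^x$-almost surely, and $\phi(X)$ is not a semimartingale.
\end{Ex}

\appendix

\section{Appendix: Continua Crossing a Strip}

The following facts about a compact metric space $M$ are classical (cf.\ \cite{nadler}, Chapters IV and V).
\begin{itemize}
\item[(T1)] The subcontinua of $M$ form a compact space in the Hausdorff metric.
\item[(T2)] If $C\subseteq M$ is a non-degenerate continuum and $V$ is a neighborhood of a point of $C$, then $C\cap V$ contains a non-degenerate continuum.
\item[(T3)] If $M_0,M_1\subseteq M$ are closed and no continuum in $M$ meets both, then $M$ is the union of two disjoint compact sets which contain $M_0$ and $M_1$ respectively.
\end{itemize}
Let $S=[a,b]\times\bbr$ with $a<b$. We say that a continuum $K\subseteq S$ \emph{crosses} $S$ if it meets both boundary lines.
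\begin{itemize}
\item[(T4)] Every continuum $C\subseteq\bbr^2$ which meets both boundary lines of $S$ contains a continuum which crosses $S$.
\end{itemize}
Indeed, otherwise (T3) splits $C\cap S$ into a left and a right compact part. Adding to them the points of $C$ to the left and to the right of $S$, respectively, we would disconnect $C$.

Let $K$ cross $S$. We denote by $K^+$ the component of $S\setminus K$ which contains all sufficiently high points, and by $K^-$ the one which contains all sufficiently low points. Both sets are open in $S$ and path connected. They are distinct, because a left-right continuum in a rectangle meets every path from the bottom to the top. Further we put
\[
\widehat K:=S\setminus(K^+\cup K^-),\qquad y(K):=\min\{y:(a,y)\in K\}.
\]
Note that $K\subseteq\widehat K$.

\begin{Lem}\label{lem:order}
Let $K_1$ and $K_2$ be disjoint continua which cross $S$, with $y(K_1)<y(K_2)$. Then $S=K_1^+\cup K_2^-$. In particular
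\[
K_2^+\cup\widehat K_2\subseteq K_1^+,\qquad K_1^-\cup\widehat K_1\subseteq K_2^-,\qquad\widehat K_1\cap\widehat K_2=\emptyset.
\]
\end{Lem}

\textbf{Proof:} The union of $K_1$ and the ray going down from $(a,y(K_1))$ is connected and misses $K_2$. Hence $K_1\subseteq K_2^-$. The set $S\setminus K_2^-$ consists of $K_2$ and of the remaining components of $S\setminus K_2$. Each of these components has a boundary point in $K_2$, so the set is connected. It misses $K_1$ and contains all sufficiently high points. Therefore it lies in $K_1^+$. The other assertions follow by taking complements. \hfill$\square$

\begin{Lem}\label{lem:thin}
Call a continuum $K$ which crosses $S$ \emph{thin} if $\widehat K$ has empty interior in $S$.
\begin{itemize}
\item[(a)] In a family of pairwise disjoint continua which cross $S$, all but countably many are thin.
\item[(b)] If $K$ is thin, then every vertical line in $S$ contains a point which belongs to all subcontinua of $K$ that cross $S$.
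\end{itemize}
\end{Lem}

\textbf{Proof:} (a) By Lemma \ref{lem:order} the sets $\widehat K$ are pairwise disjoint. Only countably many of them can have interior points.

(b) The closures of $K^+$ and $K^-$ cover $S$. A vertical line is connected and meets both closures, so it contains a point $z$ of their intersection. Let $C\subseteq K$ be a continuum which crosses $S$. Then $K^+\subseteq C^+$ and $K^-\subseteq C^-$. If $z\notin C$, a small convex neighborhood of $z$ in $S$ misses $C$ and meets both $C^+$ and $C^-$. This is impossible, since these are distinct components of $S\setminus C$. \hfill$\square$

\end{document}
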